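# Scale-free random graphs with infinite variance have no first-order convergence law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Larrauri and Perarnau asked whether the uniform random graph with a given degree sequence obeys the first-order convergence law when the degree variance is infinite. We show that it does not, for every power-law exponent $2<\tau\le3$. For the standard power-law sequences, the law therefore holds exactly when $\tau>3$. The same method disproves the convergence law for preferential attachment graphs with $m\ge2$ edges per step and exponent at most 3. This answers two questions of Malyshkin and Zhukovskii. In all these models the almost sure theory is undecidable.

## 1. Introduction

Random graphs $G_n$ obey the *convergence law* if $\mathbf P(G_n\models\varphi)$ converges for every first-order sentence $\varphi$ about simple graphs. They obey the *zero–one law* if every limit is 0 or 1.

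### Previous results

**Prescribed degrees.** Let $G_n$ be uniform among simple graphs with a given degree sequence, and let $D_n$ be the degree of a random vertex. Correcting work of Lynch [10], Larrauri and Perarnau [9, Theorem 1.2] obtained the convergence law under these assumptions:

- $D_n\to D$ in distribution;
- the first two moments of $D_n$ converge to those of $D$, which are finite;
- no degree $k$ with $\mathbf P(D=k)=0$ occurs.

They pose the infinite-variance case as an open problem [9, Remark 1.4].

**Preferential attachment.** With $m$ edges per step, the zero–one law holds for $m=1$ [12] and fails for $m\ge3$ [8]. Malyshkin and Zhukovskii left open both the zero–one law for $m=2$ [12] and the convergence law for the classical model [13]. Malyshkin [11] proved convergence for sentences with at most $m-2$ variables in a variant of the model. Özdemir [14] states a full convergence law for the sequential model with exponent at least 3.

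### New results

Put $\operatorname{tow}(0)=1$, $\operatorname{tow}(j+1)=2^{\operatorname{tow}(j)}$ and $\log^*x=\min\{j:\operatorname{tow}(j)\ge x\}$. Call $(G_n)$ **wild** if both of the following hold.

1. Some first-order sentence has probability tending to 1 along the $n$ with $\log^*n\equiv7\pmod{20}$, and to 0 along the $n$ with $\log^*n\equiv17\pmod{20}$.
2. No algorithm separates the sentences whose probability tends to 1 from those whose probability tends to 0.

**Theorem 1.** Let $2<\tau\le3$ and $\gamma=1/(\tau-1)$. For each large $n$, let $(d_1,\dots,d_n)$ be a graphical sequence with
$$C^{-1}(n/i)^\gamma\le d_i\le C(n/i)^\gamma,$$
where $C$ is fixed. Then the uniform random graph with these degrees is wild.

So is every random graph with independent edges whose probabilities satisfy, for fixed $c,C>0$,
$$\frac{c\pi_{ij}}{1+c\pi_{ij}}\le p_{ij}\le C\pi_{ij},\qquad \pi_{ij}:=n^{2\gamma-1}(ij)^{-\gamma}.$$
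This includes the Chung–Lu and Norros–Reittu graphs with weights $(n/i)^\gamma$.

**Corollary 2.** Let $\tau>2$, $\gamma=1/(\tau-1)$ and $d_i=\lfloor(n/i)^\gamma\rfloor$, with $d_1$ increased by one if the sum is odd. The uniform random graph with these degrees obeys the convergence law if and only if $\tau>3$.

*Proof.* The first $k$ degrees sum to $O(n^\gamma k^{1-\gamma})$. For a small fixed $\epsilon$ and large $n$, this is at most $n-k$ when $k\le\epsilon n$, and at most $k(k-1)$ otherwise. So the sequence is graphical by the Erdős–Gallai theorem. The limit $D=\lfloor U^{-\gamma}\rfloor$, with $U$ uniform on $(0,1)$, takes every positive integer value. For $\tau>3$, dominated convergence gives the moment assumptions of [9]. For $\tau\le3$, apply Theorem 1. ∎

For $\tau\le3$ these sequences satisfy every assumption above except the one on the second moment.

To define preferential attachment, fix $m\ge2$ and $\delta>-m$. Start from a fixed multigraph of minimum degree at least $m$. Vertex $t+1$ sends $m$ edges, one after another. Given the past, each edge goes to $v\le t$ with probability
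$$\frac{D+\delta}{(2m+\delta)t+O(1)},\tag{1}$$
where $D$ lies between the degree of $v$ in $G_t$ and its current degree, and the $O(1)$ is uniform. Any remaining probability gives a loop. Sentences are evaluated in the underlying simple graph.

This covers the classical rule with independent edges, the sequential rule [1], and the Bollobás–Riordan model [2]. The degree exponent is $3+\delta/m$, and $\delta=0$ is the Barabási–Albert case.

**Theorem 3.** For all $m\ge2$ and $-m<\delta\le0$, these graphs are wild.

Thus both questions of Malyshkin and Zhukovskii have negative answers.

Theorem 3 also contradicts [14, Theorem 1.1] at its boundary parameter $\alpha=0$, which is our $\delta=0$. Section 4.3 of [14] shows that overlapping short cycles eventually stop appearing by assuming $\chi>1/2$, whereas $\alpha=0$ gives $\chi=1/2$. We make no claim about $\delta>0$, or about infinite-variance sequences other than those in Theorem 1.

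### Method

We borrow the central idea of Özdemir [14]. One conditions on the urn weights of old vertices and follows the short cycles created as new vertices arrive. These appear at rate about $1/t$, so the natural clock is $\log n$, and old vertices eventually become logically saturated.

We apply this idea to a static graph by letting its vertices arrive in order of decreasing degree. At $\tau=3$, vertices $i$ and $j$ acquire about $(\log n)/\sqrt{ij}$ common neighbours. The oldest pairs are saturated. Near index $\log n$, however, common neighbours define a dense random graph. For $\tau<3$ the same structure appears in the edges themselves.

We interpret arithmetic in this structure and use $\log^*$ to force oscillation, following Kaufmann–Shelah [7] and Shelah–Spencer [15]. The main new difficulty is that quantifiers range over vertices of very different weights. Lemma 7 deals with this. Dreier, Kuinke and Rossmanith [3] earlier found large subdivided cliques in preferential attachment graphs.

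### Conventions

We write "whp" for "with probability tending to 1". Constants $c,C>0$ may change from line to line. For $\gamma\in[1/2,1)$ put
$$\beta=1/\gamma,\qquad \Lambda=\sum_{t\le n}t^{2\gamma-2},\qquad N=\Lambda^{1/(2\gamma)}.\tag{2}$$
Thus $N\asymp n^{1-1/(2\gamma)}$ if $\gamma>1/2$, and $N\sim\log n$ if $\gamma=1/2$. For large $n$ we have $\log n\le N\le n$.

For adapted indicators $X_t$ with conditional means $p_t$, we use the standard Chernoff bounds
$$\mathbf P\Big(\sum X_t\ge2\mu,\ \sum p_t\le\mu\Big)\le e^{-\mu/3},\qquad
\mathbf P\Big(\sum X_t\le\frac\mu2,\ \sum p_t\ge\mu\Big)\le e^{-\mu/8}.\tag{3}$$

## 2. A deterministic criterion

Fix $\beta\in[1,2]$, $\eta\in(0,1/100]$ and integers $h\ge1$, $K\ge2$. For large $N$ put
$$M=e^{\sqrt{\log N}},\qquad I=[N^{-3\eta},N^{3\eta}].$$

Consider a graph $H$ and a set $V$ of at most $N^K$ vertices that contains all its non-isolated vertices. Call $H$ **$N$-rich** if, for some such $V$, there are positive weights $(w_v)_{v\in V}$ and sets $Z_x\subseteq V$ for $x\in I$ with the properties below. We write $w(S)=\sum_{v\in S}w_v$.

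**(A1)** For every $y\ge N^{-4\eta}$, at most $MNy^{-\beta}$ vertices have weight at least $y$. Each $Z_x$ has at least $Nx^{-\beta}$ vertices, all with weights in $[x/M,x]$.

**(A2)** For $v\in V$ and $x\in I$, the fraction of $Z_x$ adjacent to $v$ is at most $M(xw_v)^h+N^{-\eta}$. The fraction not adjacent to $v$ is at most $M/(xw_v)+N^{-\eta}$.

**(A3)** No $K$ vertices of weight below $N^{-\eta}$ form a clique. No $K$ vertices of weight above $N^\eta$ form an independent set.

**(A4)** Let $x\in I$, and let $S,S'\subseteq V$ be disjoint with $|S|\le(\log N)^{1/4}$ and $|S'|\le N^\eta$. Suppose the weights in $S$ lie in $[N^{-4\eta},1/x]$, and
$$xw(S')\le1/M,\qquad Nx^{-\beta}\prod_{u\in S}(xw_u)^h\ge M^2(|S'|+1).$$
Then some vertex of $Z_x\setminus(S\cup S')$ is adjacent to all of $S$ and none of $S'$.

**Proposition 4.** Suppose a fixed first-order formula defines a graph $H_n$ on the vertices of $G_n$. If $H_n$ is whp $N$-rich, where $N=N(n)$ satisfies $\log n\le N\le n$, then $(G_n)$ is wild.

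In the rest of this section, $H$ is $N$-rich and $N$ is large.

### 2.1 Defining small sets

Put $k=\lceil(K+3)/\eta\rceil$ and $s=K\lfloor\log\log N\rfloor$. Note that $M^{O(s^3)}=N^{o(1)}$.

For a tuple of vertices $p=(y,z_1,\dots,z_k,z'_1,\dots,z'_{hk})$, let $D(p)$ consist of the vertices adjacent to $y$, to every $z_i$, and to no $z'_j$. We reserve the word **definable** for sets of this form. They are subsets of $V$.

**Lemma 5.** Let $b\in[N^{-2\eta},N^{2\eta}]$. Let $F\subseteq V$ have at most $s$ vertices, with weights in $[N^{-4\eta},1/(bM^2)]$. Let $Q\ge1$ and $1\le q\le s^2$ satisfy $Q^{hq}\le N^{\eta/2}$. Then there is $X\subseteq Z_b$ with these properties.

(a) Every subset of $X$ with at most $q$ elements is definable.

(b) Suppose $S,S'\subseteq F\cup X$ are disjoint, have at most $s$ elements in total, and have all weights at most $1/(bM^2)$. If $\prod_{u\in S}(bw_u)^h\ge1/Q$, then some vertex of $X\setminus(S\cup S')$ is adjacent to all of $S$ and none of $S'$.

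*Proof.* Define $\zeta$ by
$$Nb^{-\beta}(b\zeta/M)^{hk}=QM^3.\tag{4}$$
Since $QM^3b^\beta/N\in[N^{-2},N^{-1/2}]$, we have $N^{-\eta}\le b\zeta\le1$. Hence $\zeta\in[N^{-3\eta},N^{2\eta}]$.

Choose $z_1,\dots,z_k\in Z_\zeta$ and $z'_1,\dots,z'_{hk}\in Z_{1/(bM^2)}$ independently and uniformly. Let $X^+$ be the set of vertices adjacent to every $z_i$ and no $z'_j$. By (A2),
$$\begin{aligned}\mathbf P(v\in X^+)&\le\min\{1,M(\zeta w_v)^h+N^{-\eta}\}^k\,\min\{1,M^3b/w_v+N^{-\eta}\}^{hk}\\
&\le M^{O(1)}\big(\zeta\min\{w_v,b\}\big)^{hk}+(2N^{-\eta})^k.\end{aligned}$$

Multiply by $1+w_v/b$ and sum over $v\in V$. All weights are at most $MN$ by (A1), and $\eta k\ge K+3$, so the last term contributes $o(1)$. The vertices with $w_v<N^{-3\eta}$ also contribute $o(1)$, since for them $\zeta w_v\le N^{-\eta}$. For the others, dyadic summation with (A1) and $1\le\beta<hk$ gives
$$\sum_{w_v\ge N^{-3\eta}}(1+w_v/b)\min\{1,w_v/b\}^{hk}\le M^2Nb^{-\beta}.$$
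By (4), the expectation of $|X^+|+w(X^+)/b$ is at most $M^{O(1)}Q$.

The chosen vertices are whp distinct and outside $F$. By Markov's inequality we can fix such a choice with
$$|X^+|+w(X^+)/b\le M^{C_1}Q,$$
where $C_1$ is a constant. Put $X=(X^+\cap Z_b)\setminus\{z'_1,\dots,z'_{hk}\}$.

For (b), apply (A4) with $x=b$ to $S\cup\{z_i\}_i$ and $S'\cup\{z'_j\}_j$. The second set has total weight at most $(s+hk)/(bM^2)\le1/(bM)$. By (4), the product expression in (A4) is at least $M^3$, which suffices.

For (a), let $X'\subseteq X$ with $|X'|\le q$. Apply (A4) to $X'$ and $X^+\setminus X'$ with $x=1/(bM^{C_1+1}Q)\in I$. Here $|X^+|\le N^\eta$ and $xw(X^+)\le1/M$. The product expression is at least
$$N^{1-4\eta}(M^{C_1+2}Q)^{-hq}\ge N^{1-5\eta}.$$
We obtain a vertex $y$ whose neighbourhood meets $X^+$ exactly in $X'$. ∎

The *trace* of a vertex on $F$ is its set of neighbours in $F$.

**Lemma 6.** Let $a\in[N^{-\eta},N^\eta]$.

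(i) Let $F$ have at most $s$ vertices, with weights in $[a/\kappa,a]$. Suppose $1\le j\le s$, $1\le q\le s^2$ and $1\le\kappa^{h^2jq}\le N^{\eta/3}$. Every family of at most $q$ subsets of $F$, each of size at most $j$, is the family of traces on $F$ of the vertices of some definable set.

(ii) $Z_a$ contains definable sets of every size up to $s$.

(iii) $Z_{1/M}$ contains a definable set of size $s$ that induces a complete multipartite graph with all parts of size $K$.

*Proof.* In each case we find the vertices by Lemma 5(b) and then apply Lemma 5(a).

For (i), take $b=1/(aM^2)$ and $Q=(\kappa M^2)^{hj}$.

For (ii), take $b=a$, $Q=M^{3h}$, $q=s$, and any $s$ vertices of $Z_{1/(aM^2)}$ as $F$. Realising the singleton traces gives $s$ distinct vertices.

For (iii), take $b=1/M$, $F=\emptyset$, $Q=M^{3hs}$ and $q=s$. Weights in $X$ lie in $[M^{-2},M^{-1}]$. So we can choose $s$ vertices of $X$ one at a time, with any prescribed adjacencies to the earlier ones. ∎

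### 2.2 Quantifying over relations

Write $E_p(u,v)$ if some vertex of $D(p)$ is adjacent to both $u$ and $v$, allowing $u=v$. Write $u<_pv$ if some vertex of $D(p)$ is adjacent to $u$ but not to $v$. For $\mathbf p=(p_0,p_1,p_2,p_3)$, define $R_{\mathbf p}(u,v)$ by
$$\big(u<_{p_0}v\wedge E_{p_1}(u,v)\big)\vee\big(v<_{p_0}u\wedge E_{p_2}(u,v)\big)\vee\big(u=v\wedge E_{p_3}(u,u)\big).$$
A set $F$ is **full** if every binary relation on $F$ is the restriction of some $R_{\mathbf p}$.

Every set of at most $s$ vertices of $Z_a$, with $a\in[N^{-\eta},N^\eta]$, is full. Indeed, apply Lemma 6(i) with $\kappa=M$, $j=s$ and $q=s^2$. Let $p_0$ code the initial segments of a linear order, $p_1$ and $p_2$ the increasing and decreasing pairs of the relation, and $p_3$ its diagonal.

Fullness of $D(p)$ is a first-order property of $p$. It suffices to say that the empty relation is coded, and that adding any one pair to a coded relation gives a coded relation.

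On a full set we can therefore quantify over all subsets and binary relations. This lets us compare the values of $\log^*$ at the sizes of subsets, and compute them modulo 20. To do so, choose a linear order, which identifies the set with $\{0,\dots,t-1\}$. Measure subsets by bijections with initial segments. The relation "bit $i$ of $j$ is 1" is characterised by the rule for adding one in binary, and it defines $j=2^i$. The tower numbers form the least set containing 1 and closed under this map. Finally, $\log^*r$ is the number of tower numbers below $r$.

### 2.3 Certifying that a set is large

Fix a constant $t_*\ge2$ such that $t\ge64K^2h^2\lceil\log_2t\rceil^2$ for all $t\ge t_*$.

A **candidate** is a full definable set with at least $t_*$ vertices that induces a complete multipartite graph with all parts of size $K$.

A candidate $A$ is **beaten** if there are a full definable set $B$, subsets $A_0\subseteq A$ and $B_0\subseteq B$, and a tuple $p$ such that $E_p\cap(A_0\times B_0)$ is a bijection from $A_0$ to $B_0$ and
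$$\log^*|A_0|\ge\log^*|A|-1,\qquad\log^*|B|\ge\log^*|B_0|+4.$$
Both notions are first-order by Section 2.2.

**Lemma 7.** An unbeaten candidate exists. Every unbeaten candidate $A$ satisfies $\big|\log^*|A|-\log^*s\big|\le2$.

*Proof.* Since $N^K\le2^{2^s}$, every definable set $B$ has $\log^*|B|\le\log^*s+2$. Lemma 6(iii) gives a candidate of size $s$. Beating it would require $\log^*|B|\ge\log^*s+3$, so it is unbeaten.

It remains to beat an arbitrary candidate $A$ of size $t$ with $\log^*t\le\log^*s-3$. Put $r=\lceil\log_2t\rceil$, so that $\log^*r=\log^*t-1$ and $2r\le s$.

By (A3), each part of $A$ contains a vertex of weight at most $N^\eta$. Choose one from each part. They form a clique, so fewer than $K$ of them have weight below $N^{-\eta}$. Thus at least $t/(2K)$ vertices of $A$ have weights in $[N^{-\eta},N^\eta]$.

Sort these by weight and take consecutive blocks of $r$ vertices. There are at least $t/(4Kr)$ blocks. In some block $A_0$, the ratio of the largest weight to the smallest is therefore at most $N^{8\eta Kr/t}$.

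Let $a$ be the largest weight in $A_0$. By Lemma 6(ii) there is a definable $B\subseteq Z_a$ of size $s$, and it is full. Choose $B_0\subseteq B\setminus A_0$ of size $r$. The weights in $A_0\cup B_0$ lie in $[a/\kappa,a]$, where $\kappa=MN^{8\eta Kr/t}$. Moreover,
$$\kappa^{2h^2r}=N^{16\eta Kh^2r^2/t+o(1)}\le N^{\eta/3}.$$
Lemma 6(i), with $j=2$ and $q=r$, codes a perfect matching between $A_0$ and $B_0$. Since $\log^*s\ge\log^*r+4$, the candidate $A$ is beaten. ∎

*Proof of Proposition 4.* Let $\varphi$ say that some unbeaten candidate $A$ in $H_n$ has $\log^*|A|\bmod20\in\{1,\dots,9\}$. Since $s\le N\le2^{2^s}$ and $N\le n\le2^{2^N}$, Lemma 7 shows that whp unbeaten candidates exist and all satisfy
$$\log^*n-6\le\log^*|A|\le\log^*n+2.$$
So $\varphi$ is whp true when $\log^*n\equiv7$, and whp false when $\log^*n\equiv17\pmod{20}$.

Given a sentence $\psi$ about one binary relation, let $\psi^*$ say that some nonempty definable set, with some $R_{\mathbf p}$, is a model of $\psi$. If $\psi$ has no finite model, then $\psi^*$ is always false. Otherwise $\psi^*$ holds whp, by Lemma 6(ii) and fullness. Finite satisfiability is undecidable by Trakhtenbrot's theorem [16], so no algorithm separates these cases. ∎

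## 3. Theorem 1 for $2<\tau<3$

We first need edge probabilities under extensive conditioning. The following lemma also covers $\tau=3$. It uses the standard switching method; see [6] for related estimates.

Fix $\sigma$ with $1-1/(2\gamma)<\sigma<\gamma/(1+\gamma)$. This is possible because $\gamma<1$.

**Lemma 8.** In either model of Theorem 1, let $U\subseteq[n]$ have size at most $n/\log n$, and let $u,v\in U$ be distinct. Let $p$ be the probability of the edge $uv$, conditioned on any information about the other pairs in $U$. Then $p\le C\pi_{uv}$. If also $|U|,u,v\le n^\sigma$, then $p\ge c\pi_{uv}/(1+c\pi_{uv})$.

*Proof.* Only the uniform model needs proof. By averaging, we may enlarge $U$ and condition on all its other pairs. Fix $\sigma'\in(\sigma,\gamma/(1+\gamma))$ and add to $U$ all vertices up to $n^{\sigma'}$. Let $\mathcal G_1$ and $\mathcal G_0$ be the sets of consistent graphs with and without $uv$. Put $L=\sum d_i\asymp n$, so that $d_ud_v/L\asymp\pi_{uv}$.

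In a graph of $\mathcal G_1$, choose an ordered edge $(u',v')$ with both ends outside $U$, such that $uu'$ and $vv'$ are non-edges. Replace $uv,u'v'$ by $uu',vv'$. The result lies in $\mathcal G_0$.

The set $U$ and the neighbours of $u,v$ make up $o(n)$ vertices. Any $j$ vertices have total degree $O(n^\gamma j^{1-\gamma})$, so these vertices meet $o(n)$ edges. Hence the number of choices is between $L/2$ and $L$.

The inverse operation chooses distinct non-adjacent $u',v'\notin U$ that are adjacent to $u,v$ respectively. There are at most $d_ud_v$ choices, so $|\mathcal G_1|L/2\le|\mathcal G_0|d_ud_v$. This gives the upper bound.

Under the extra assumptions, $d_u,d_v\ge cn^{\gamma(1-\sigma)}$. Both $|U|$ and the largest degree outside $U$ are $o(n^{\gamma(1-\sigma)})$. So there are at least $d_ud_v/2$ inverse choices, and $|\mathcal G_1|L\ge|\mathcal G_0|d_ud_v/2$. This gives the lower bound. ∎

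For $2<\tau\le3$ define
$$w_i=(N/i)^\gamma,\qquad Z_x=\{r+1,\dots,2r\},\tag{5}$$
where $r$ is the least power of two with $r\ge Nx^{-\beta}$. There are $O(\log N)$ distinct sets $Z_x$. They lie in $[1,4N^{1+6\eta}]$, and the weights in $Z_x$ lie in $[x/4,x]$. Thus (A1) holds.

Now let $\tau<3$. Take $H=G_n$, $V=[n]$ and $h=1$. Choose $\eta$ so small that $N^{1+8\eta}\le n^\sigma$. Then $n=N^{O(1)}$ and $\pi_{uv}\asymp w_uw_v$. Every vertex of weight at least $N^{-4\eta}$ has index at most $n^\sigma$. We expose pairs one at a time and use Lemma 8.

**(A2).** Each pair from $v$ to $Z_x$ is an edge with conditional probability at most $Cxw_v$. If $xw_v>M$, it is a non-edge with conditional probability at most $C/(xw_v)$. If $xw_v\le M$, the second assertion is trivial. Apply (3), adding $N^{-\eta}|Z_x|/3$ to the bound on the mean. Each failure probability is at most $e^{-\sqrt N}$, so a union bound applies.

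**(A3).** The expected number of forbidden sets is at most $2n^K(CN^{-2\eta})^{\binom K2}$. This is $o(1)$ for a large constant $K$, which we also choose so that $n\le N^K$.

**(A4).** Examine the vertices of $Z_x\setminus(S\cup S')$ in turn; there are at least $|Z_x|/2$. Each is adjacent to all of $S$ with conditional probability at least $\prod_{u\in S}cxw_u$. Given this, it has a neighbour in $S'$ with probability at most $Cxw(S')\le1/2$. So the probability that none works is at most $\exp(-M(|S'|+1))$. On the other hand,
$$\#\{(Z_x,S,S'):|S'|=i\}\le\exp\big(C(\log N)^2(i+1)\big).\tag{6}$$
A union bound proves (A4).

Proposition 4 now gives Theorem 1 for $\tau<3$. ∎

## 4. Common neighbours created by arriving vertices

We treat $\tau=3$ and preferential attachment together. Let $G$ be a random graph on $[n]$. Let $H$ join two distinct vertices when they have at least $h$ common neighbours in $G$. This is a first-order definition.

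Suppose we have the following data, with $m\ge2$ and $K_0$ constant:

- a deterministic set $V\subseteq[n]$ with $|V|\le N^{K_0}$;
- a filtration $(\mathcal F_t)_{T\le t\le n'}$, with $\mathcal F_T$-measurable weights $w_v$ and sets $Z_x$;
- for $T<t\le n'$, an $\mathcal F_t$-measurable set $\Gamma_t\subseteq V$ of at most $m$ neighbours of $t$;
- deterministic rates $\varepsilon_t\in[0,1/N]$ with $\sum\varepsilon_t\le1$, and a deterministic set of times $\mathcal T$ with $\sum_{t\in\mathcal T}\varepsilon_t\ge c$.

A common neighbour $t$ of $u,v$ is **regular** if $T<t\le n'$ and $u,v\in\Gamma_t$. Otherwise it is **irregular**.

**Proposition 9.** Suppose the following hold whp, for some $\lambda$ with $\log N\le\lambda\le(\log N)^{O(1)}$.

**(B1)** $V$ contains all non-isolated vertices of $H$, and (A1) holds. There are $O(\log N)$ distinct sets $Z_x$, and the weights in $Z_x$ lie in $[x/\lambda,x]$.

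**(B2)** Any two vertices of weight at most $N^{3\eta}$ have fewer than $h$ irregular common neighbours. Each such vertex has an irregular common neighbour with at most $N^{1-8\eta}$ other vertices of each $Z_x$.

**(B3)** For all $t$ and distinct $u,v\in V$,
$$\mathbf P(u,v\in\Gamma_t\mid\mathcal F_{t-1})\le Cw_uw_v\varepsilon_t.$$

**(B4)** For $t\in\mathcal T$, distinct $u,v$ of weight at least $N^{-4\eta}$, and $S'\subseteq V\setminus\{u,v\}$ with $w(S')\le N^{3\eta}$,
$$\mathbf P(u,v\in\Gamma_t,\ \Gamma_t\cap S'=\emptyset\mid\mathcal F_{t-1})\ge cw_uw_v\varepsilon_t.$$

Then $H$ is whp $N$-rich, for a sufficiently large constant $K$.

*Proof.* Condition on $\mathcal F_T$. Every failure event below is intersected with (B1)–(B4). Successive conditioning and (B3) give, for any prescribed list of pairs,
$$\mathbf P\big(\{u_i,v_i\}\subseteq\Gamma_{t_i}\text{ for all }i\text{, for some distinct times }t_i\big)\le\prod_iCw_{u_i}w_{v_i}.\tag{7}$$

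*Heavy pairs.* Suppose $w_u,w_v\ge N^{-4\eta}$ and $w_uw_v\ge\sqrt M$. By (B4) and (3), $uv$ is an edge of $H$ except with probability $e^{-c\sqrt M}$. So whp all such pairs are edges. This proves the second half of (A3). It also proves the second half of (A2): if $xw_v>M$, then $v$ is adjacent to all of $Z_x\setminus\{v\}$.

*Light cliques.* In a $K$-clique with weights below $N^{-\eta}$, each pair has a regular common neighbour, by (B2). Each $\Gamma_t$ contains at most $\binom m2$ pairs. So at least $K(K-1)/m^2$ pairs have distinct regular common neighbours. By (7), such a clique exists with probability at most
$$N^{K_0K}2^{K^2}(CN^{-2\eta})^{K(K-1)/m^2}.$$
This is $o(1)$ for large $K\ge K_0$, which completes (A3).

*Degrees.* The first half of (A2) is trivial if $w_v>N^{3\eta}$. Otherwise we use the disjointness argument of Erdős and Tetali [4]. Let $Z=Z_x$ have largest weight $x_0\le x$, and put
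$$L=\big\lceil2e|Z|(Cx_0w_v)^h+\sqrt N\,\big\rceil.$$
Suppose $hmL$ vertices of $Z$ each have $h$ regular common neighbours with $v$. Since $|\Gamma_t|\le m$, we can greedily select $L$ of them whose chosen common neighbours are all distinct. By (7), this has probability at most
$$\binom{|Z|}L(Cx_0w_v)^{hL}\le2^{-L}\le2^{-\sqrt N}.$$
So whp, for all such $v$ and $Z$, (B2) bounds the degree of $v$ into $Z$ by $hmL+N^{1-8\eta}$. As $|Z|\ge N^{1-6\eta}$, this completes (A2).

*Extensions.* Fix a triple $(Z_x,S,S')$ and one value of $x$ for which the hypotheses of (A4) hold. Let $J=h|S|$, and let $u_1,\dots,u_J$ list each vertex of $S$ exactly $h$ times. If $J>0$, split $\mathcal T$ into $J$ consecutive periods, each of total rate at least $c/(2J)$.

Put $Z^{(0)}=Z_x\setminus(S\cup S')$ and
$$\nu_0=|Z^{(0)}|,\qquad\rho_j=xw_{u_j}/\lambda^2,\qquad\nu_j=\lceil\rho_j\nu_{j-1}\rceil.$$
We have $\nu_0\ge|Z_x|/2$, $\lambda^{2J}\le M/2$ and $\rho_j\le1/8$. Hence every $\nu_j$ is at least $M(|S'|+1)$, and
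$$\nu_j\le2\rho_j\nu_{j-1}\le\nu_{j-1}/4\qquad(j\ge1).$$

Call $z$ *spoiled* once some $\Gamma_t$ contains $z$ and meets $S'$. We build $Z^{(j)}$ during period $j$, starting from the empty set and stopping at size $\nu_j$. A vertex is *eligible* if it is an unspoiled member of $Z^{(j-1)}\setminus Z^{(j)}$. Whenever $\Gamma_t$ contains $u_j$ and an eligible vertex, and misses $S'$, add one such vertex to $Z^{(j)}$.

For each $j\ge0$, consider all times at which $\Gamma_t$ meets both $S'$ and the current $Z^{(j)}$. By (B3), their conditional probabilities sum to at most $C\nu_jxw(S')\le\nu_j/(4m)$. Each such time spoils at most $m$ vertices. By (3), except with probability $e^{-c\nu_j}$, at most $\nu_j/2$ members of $Z^{(j)}$ are ever spoiled.

Suppose $Z^{(j-1)}$ reaches its target size and at most half of it is ever spoiled, but $Z^{(j)}$ does not reach its target. Then at least $\nu_{j-1}/4$ vertices are eligible throughout period $j$. By (B4) and $|\Gamma_t|\le m$, the conditional probabilities of an addition sum to at least
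$$\frac{c\,w_{u_j}x\,\nu_{j-1}}{\lambda J}=\frac{c\lambda}J\rho_j\nu_{j-1}\ge2\nu_j.$$
By (3), this situation has probability at most $e^{-\nu_j/4}$.

Thus, except with probability $(2J+1)e^{-cM(|S'|+1)}$, some $z\in Z^{(J)}$ is never spoiled. It has $h$ distinct common neighbours with each vertex of $S$. By (B2), it has fewer than $h$ with each vertex of $S'$. A union bound using (6) proves (A4). ∎

## 5. Theorem 1 for $\tau=3$

Here $N=\sum_{t\le n}1/t$ and $\pi_{ij}=(ij)^{-1/2}$. Take $\sigma=1/4$, $\eta=1/100$, $h=3$ and $m=2$. Use the weights and classes (5), and put
$$V=\{i:i\le N^7\},\quad T=\lceil N^{22}\rceil,\quad n'=\lfloor n/\log n\rfloor,\quad\varepsilon_t=\frac1{tN},\quad\mathcal T=(T,n^{1/4}].$$
Let $\mathcal F_t$ reveal the graph induced on $[t]$. Let $\Gamma_t$ be the set of neighbours of $t$ in $V$ if there are at most two, and empty otherwise.

We have $\pi_{ut}\pi_{vt}=w_uw_v\varepsilon_t$, and $\sum_{z\in V}\pi_{zt}=o(1)$ for $t>T$. So Lemma 8 with $U=[t]$ gives (B3) and (B4). Lemma 8 also shows that any prescribed set of at most $N$ edges is present with probability at most $\prod C\pi_{ij}$. We use this for the remaining estimates.

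The expected number of edges of $H$ with an end outside $V$ is at most
$$\sum_{v>N^7}\sum_u\big(CN/\sqrt{uv}\big)^3=O(N^{-1/2}).$$
This gives (B1).

The expected number of $t>T$ with three neighbours in $V$ is at most $\sum_{t>T}(CN^{7/2}t^{-1/2})^3=O(N^{-1/2})$. So whp all irregular common neighbours of pairs in $V$ lie in $R=[T]\cup(n',n]$. Note that $\sum_{t\in R}1/t=O(\log N)$.

A vertex of weight at most $N^{3\eta}$ has index at least $N^{0.94}$. The expected number of pairs of such vertices with three common neighbours in $R$ is at most
$$\sum_{u,v\ge N^{0.94}}\big(C\log N/\sqrt{uv}\big)^3=o(1).$$
This proves the first part of (B2).

For the second part, let $Z=Z_x$, so that $\sum_{z\in Z}z^{-1/2}\le4N^{0.53}$. Let $v\in V$ with $v\ge N^{0.94}$. Each count below is at least $L$ with probability at most $\mu^L/L!\le(e\mu/L)^L$, since its witnesses use disjoint edges.

| Count | $\mu$ | $L$ |
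|---|---|---|
| Neighbours in $Z$ of a given $t\in[n]$ | $CN^{0.53}t^{-1/2}$ | $\lceil N^{0.6}\rceil$ |
| Neighbours of $v$ in $Z$ | $CN^{0.06}$ | $\lceil N^{0.1}\rceil$ |
| Neighbours of $v$ in $R\setminus Z$ that have a neighbour in $Z\setminus\{v\}$ | $CN^{0.06}\log N$ | $\lceil N^{0.1}\rceil$ |

Summed over $Z$ and $t$ in the first row, and over $Z$ and $v$ in the others, these probabilities are $o(1)$. So whp each such $v$ has an irregular common neighbour with at most $2N^{0.7}\le N^{1-8\eta}$ other vertices of $Z$.

This completes (B2). Propositions 9 and 4 finish the proof of Theorem 1. ∎

## 6. Proof of Theorem 3

Put $\gamma=m/(2m+\delta)\in[1/2,1)$ and use (2). Let $(\mathcal F_t)$ be the natural filtration, and put $Y_v(t)=\deg_{G_t}(v)+\delta\ge m+\delta$. By conditioning on finitely many initial steps, we may assume that the process starts at a large fixed time.

The following lemma replaces the exact Pólya urn representation used in [1, 14], and applies to every rule of the form (1).

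**Lemma 10.**

(a) Suppose $v$ is present at time $t_1$, and $y\ge Y_v(t_1)$ is $\mathcal F_{t_1}$-measurable. Except with conditional probability $2e^{-y/(20m)}$, for all $t\ge t_1$,
$$c\,(Y_v(t_1)-y/2)(t/t_1)^\gamma\le Y_v(t)\le Cy(t/t_1)^\gamma.$$

(b) There is $\theta=\theta(m,\delta)\in(0,1)$ with $\mathbf E[1/Y_v(t)]\le C(v/t)^\theta$.

*Proof.* (a) By (1), $\mathbf E[Y_v(t+1)\mid\mathcal F_t]=(1+g_t)Y_v(t)$, where $0\le g_t=\gamma/t+O(t^{-2})$. Put $\Pi_t=\prod_{t_1\le j<t}(1+g_j)\asymp(t/t_1)^\gamma$. Then $W_t=Y_v(t)/\Pi_t$ is a martingale with increments bounded by $m$. The conditional variance of an increment is at most
$$mg_tY_v(t)/\Pi_{t+1}^2\le mW_t\big(\Pi_t^{-1}-\Pi_{t+1}^{-1}\big).$$
Until $|W_t-W_{t_1}|$ first reaches $y/2$, these variances sum to at most $3my/2$.

Freedman's inequality [5] bounds the probability of ever deviating by $a$, with total conditional variance at most $b$, by $2\exp(-a^2/(2b+2ma))$. Taking $a=y/2$ and $b=3my/2$ proves (a).

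(b) The first edge of $t+1$ hits $v$ with probability at least $Y_v(t)/(3mt)$. A hit lowers $1/Y_v$ by at least $1/(Y_v(Y_v+1))$. Hence
$$\mathbf E[1/Y_v(t+1)\mid\mathcal F_t]\le\frac{1-\theta/t}{Y_v(t)},\qquad\theta=\frac{m+\delta}{3m(m+\delta+1)}.$$
Iterating proves (b). ∎

We apply Proposition 9 with
$$\eta=\min\Big\{\frac\theta{300},\frac{1-\gamma}{40}\Big\},\quad\omega=N^{10\eta},\quad T=\lceil N\omega^\beta\rceil,\quad\ell=(\log N)^2,\quad h=m+3.$$
Let $V=[n]$ if $\gamma>1/2$, and $V=\{i:i\le N^7\}$ if $\gamma=1/2$. Take $n'=n$, $\mathcal T=(T,n]$ and $\varepsilon_t=t^{2\gamma-2}/\Lambda$. Since $T\le2N^{1.2}$, these rates sum to $1-o(1)$.

Let $\Gamma_t$ be the set of older vertices in $V$ to which $t$ sends an edge. With $Y_v(T)=0$ for $v>T$, define
$$w_v=\max\{Y_v(T),\ell\}/\omega.$$

Put $\ell_v=\log^2\max\{v,N\}$. By Lemma 10(a) and union bounds, the following hold whp.

- **(D1)** $Y_v(t)\le C\ell_v(t/v)^\gamma$ whenever $v$ is present at time $t$.
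- **(D2)** $Y_v(t)\ge cY_v(t_1)(t/t_1)^\gamma$ whenever $v\le t_1\le T$, $t\ge t_1$ and $Y_v(t_1)\ge\ell$.
- **(D3)** $Y_v(t)\le Cw_v(t/N)^\gamma$ whenever $v\in V$ and $t\ge\max\{v,T\}$.

For (D3) with $v\le T$, take $t_1=T$ and $y=\omega w_v$. For $v>T$, use (D1).

**Conditions (B3) and (B4).** By (D3), an edge of $t>T$ hits an older $v\in V$ with conditional probability at most $Cw_v\sqrt{\varepsilon_t}$. This gives (B3).

If $w_v\ge N^{-4\eta}$, then $Y_v(T)=\omega w_v>\ell$. By (D2), the same probability is then at least $cw_v\sqrt{\varepsilon_t}$. For (B4), send the first two edges to $u$ and $v$. The others hit $S'$ with probability at most $Cw(S')\sqrt{\varepsilon_t}=o(1)$.

**Condition (B1).** If $u<v$, at most $m$ common neighbours of $u,v$ are older than $v$. So an edge of $H$ requires three common neighbours younger than both ends. For $\gamma=1/2$, successive conditioning bounds the probability that (D1) holds and some edge of $H$ has an end outside $V$ by
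$$\sum_{v>N^7}\sum_{u<v}\big(CN\ell_u\ell_v/\sqrt{uv}\big)^3=o(1).$$
For $\gamma>1/2$ there are no vertices outside $V$.

If $w_v\ge y\ge N^{-4\eta}$, then (D1) gives $v\le C\ell^\beta Ny^{-\beta}$. This is the upper bound in (A1).

To construct the classes, let $r\in[N^{1-6\eta},N^{1+7\eta}]$ be a power of two, and put $t_1=\lceil2r\ell^{2/\theta}\rceil\le T$. By Lemma 10(b), each $v\in(r,2r]$ has $\mathbf P(Y_v(t_1)<\ell)\le C/\ell$. There are $O(\log N)$ values of $r$. By Markov's inequality, whp for every $r$ at least $r/2$ of these vertices have $Y_v(t_1)\ge\ell$. Call this set $Z(r)$.

By (D1) and (D2), the weights in $Z(r)$ are within a factor $\lambda_0$ of $(N/r)^\gamma$, where $\lambda_0\ge\log N$ is a fixed power of $\log N$. Put $Z_x=Z(r)$ for the least power of two $r$ with $\lambda_0(N/r)^\gamma\le x$. Then $|Z_x|\ge Nx^{-\beta}$, and its weights lie in $[x/(2\lambda_0^2),x]$. This proves (B1).

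**Condition (B2).** A vertex of weight at most $N^{3\eta}$ has $Y_v(t)\le\omega^2$ at all times $t\le T$ at which it is present. By Lemma 10(b),
$$\mathbf P\big(Y_v(T)\le\omega^2\text{ for some }v\le\omega^{13}\big)\le C\omega^{15}(\omega^{13}/T)^\theta\le CN^{280\eta-\theta}=o(1).$$
So whp all these vertices have index above $\omega^{13}$.

Let $u<v$ be two of them. An irregular common neighbour is either one of the at most $m$ older neighbours of $v$, or lies in $(v,T]$. While $Y_u,Y_v\le\omega^2$, vertex $t$ attaches to both with conditional probability at most $C\omega^4/t^2$. So the probability that some such pair has three common neighbours in $(v,T]$ is at most
$$o(1)+\sum_{v>\omega^{13}}v\,(C\omega^4/v)^3=o(1).$$
Thus whp each such pair has at most $m+2<h$ irregular common neighbours.

Finally, let $w_v\le N^{3\eta}$. An irregular common neighbour of $v$ and $z\in Z_x\subseteq[T]$ has index at most $\max\{v,T\}$. The vertex $v$ has at most $\omega^2+m$ such neighbours. Each has at most $C\ell T^\gamma$ neighbours in $[T]$: this follows from (D1) if its index is at most $T$, and otherwise it has at most $m$. So the number of possible $z$ is at most
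$$C\omega^2\ell T^\gamma\le N^{\gamma+31\eta}\le N^{1-8\eta}.$$

This proves (B2). Propositions 9 and 4 give Theorem 3. ∎
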